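\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\diff}{{\rm Diff}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title{Circle Actions on $S^2\times S^3$ and the Degree of a Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maeda, Rosenberg and Torres-Ardila used Wodzicki-Chern-Simons forms on loop
spaces to argue that some circle action on $S^2\times S^3$ is not homotopic to
the trivial action, and that $\pi_1(\diff(S^2\times S^3))$ is infinite. We prove
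both statements by computing the degree of an explicit map
$S^1\times S^2\to S^3$. A separate short calculation handles the particular
actions in their paper and the associated cycles in the loop space.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip

\noindent 1. Introduction
\smallskip

\noindent {\bf Part I. The Main Theorem}

\noindent 2. A Circle Action on $S^2\times S^3$
\smallskip

\noindent {\bf Part II. Cohomology Classes on $LM$}

\noindent 3. An Application to Circle Bundles

\noindent 4. The Wodzicki-Chern-Simons Form
\smallskip

\noindent References

\section{{\bf Introduction}}

A circle action on a closed manifold $M$ is a loop in the diffeomorphism group
$\diff(M)$, and it is natural to ask when this loop can be contracted. The main
theorem of Maeda, Rosenberg and Torres-Ardila \cite[Thm.~6.5]{MRT1} states that
$S^2\times S^3$ has a circle action which is not smoothly homotopic to the
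trivial action, and that $\pi_1(\diff(S^2\times S^3))$ is infinite. In this note
we prove that theorem by writing down an action with quaternions and computing
one degree.

The argument in \cite{MRT1} uses Sobolev metrics on the loop space $LM$, the
symbols of their Levi-Civita connections, and the Wodzicki residue. It ends with
a computer evaluation of a Wodzicki-Chern-Simons (WCS) form $CS^W_5$ for a
Sasaki-Einstein metric from \cite{GMSW}. The sequel \cite{MRT2} adds a curvature
calculation by hand for circle bundles over K\"ahler surfaces. Both arguments
need $CS^W_5$ to be closed. The authors later found that this fails in general,
and replaced diffeomorphism groups by isometry groups in the conclusions of
\cite{MRT2}; see \cite{MRT3,EMR}. Thus our proof also confirms that the original
statement about $\diff(S^2\times S^3)$ is true.

Part I contains the whole proof. The action is
$\theta\cdot(x,y)=(x,e^{\theta x}y)$. Its $n$th iterate determines a map
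$S^1\times S^2\to S^3$ of degree $2n$, so no two iterates are homotopic, even as
continuous maps.

Part II is not needed for the theorem. It recovers the finer topological claims
made in the course of the original proof, which concern the fiber rotations of
the manifolds $Y^{p,q}\cong S^2\times S^3$ and their cycles in $H_5(LY^{p,q})$.
An ordinary cup product takes the place of $CS^W_5$. We do not recover the
assertion in \cite{MRT1} that $CS^W_5$ itself defines a nonzero cohomology
class. That assertion is false, since this form is closed only when it vanishes
identically.

The ingredients are classical. Diffeomorphisms of a product of spheres built
from a map of one factor into the rotation group of the other appear in work of
Levine \cite{Lev} and Hatcher \cite{Hat}. From that point of view, experts may
well regard the infinitude of $\pi_1$ as folklore, since
$C^\infty(S^2,S^3)$ is a retract of $\diff(S^2\times S^3)$. The map
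$(\theta,x)\mapsto e^{\theta x}$ is the case $G=SU(2)$ of the map
$T\times G/T\to G$ in Weyl's integration formula, whose degree is the order of
the Weyl group \cite[Ch.~IV, \S1]{BtD}. Our invariants are instances of the Wang
homomorphism of a loop of diffeomorphisms, used for example by Lalonde, McDuff
and Polterovich \cite{LMP}. The point added here is that Weyl's map comes from a
circle action, so that one integral gives both halves of the theorem.

The sections are arranged as follows. In \S2 we prove the main result,
Theorem~\ref{thm:main}. In \S3 we treat circle bundles over four-manifolds
(Proposition~\ref{prop:bundle}), and in particular $Y^{p,q}$
(Corollary~\ref{cor:ypq}). In \S4 we determine when the WCS form is closed
(Proposition~\ref{prop:closed}).

\bigskip
\noindent{\large\bf Part I. The Main Theorem}

\section{{\bf A Circle Action on $S^2\times S^3$}}

In this section we define the action and distinguish its iterates. We use two
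standard facts about maps $f:N\to N'$ between closed, connected, oriented
manifolds of the same dimension \cite[Ch.~17]{Lee}. First, homotopic continuous
maps have the same degree. Second, if $f$ is smooth and $\nu$ is a top degree
form on $N'$, then $\int_N f^*\nu=\deg f\cdot\int_{N'}\nu$.

Set $S^1=\R/2\pi\Z$. Two smooth actions $S^1\times M\to M$ are {\it (smoothly)
homotopic} if they are (smoothly) homotopic as maps. An action $a$ gives a loop
$a^D(\theta)=a(\theta,\cdot)$ in $\diff(M)$ based at the identity. The group
$\diff(M)$ may carry the $C^\infty$, $C^k$ or a high Sobolev topology. We only
need that $a^D$ and the evaluation map $\diff(M)\times M\to M$ are continuous.

Let $S^3\subset\HH$ be the unit quaternions, and let $S^2\subset{\rm Im}\,\HH$
be the imaginary unit quaternions. For $x\in S^2$ we have $x^2=-1$, so
\[
\theta\longmapsto e^{\theta x}=\cos\theta+x\sin\theta
\]
is a homomorphism $S^1\to S^3$. Hence for each $n\in\Z$,
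\begin{equation}\label{eq:action}
a_n(\theta,(x,y))=(x,\,e^{n\theta x}y)
\end{equation}
is a smooth circle action on $S^2\times S^3$, and $a_0$ is the trivial action.

\begin{thm}\label{thm:main}
The actions $a_n$, $n\in\Z$, are pairwise nonhomotopic. In particular:

(i) The circle action $a_1$ on $S^2\times S^3$ is not smoothly homotopic to the
trivial action.

(ii) The group $\pi_1(\diff(S^2\times S^3),{\rm id})$ is infinite.
\end{thm}

\begin{proof}
Setting $y=1$ in (\ref{eq:action}) and projecting to $S^3$ gives
\[
f_n:S^1\times S^2\to S^3,\qquad f_n(\theta,x)=\cos n\theta+x\sin n\theta .
\]
A homotopy from $a_n$ to $a_m$ gives a homotopy from $f_n$ to $f_m$ in the same
way. So it suffices to show that $\deg f_n=2n$.

Let $u,v$ be an oriented orthonormal basis of $T_xS^2$, so that $1,x,u,v$ is an
oriented orthonormal basis of $\HH$. Then
\[
\partial_\theta f_n=n(-\sin n\theta+x\cos n\theta),\qquad
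df_n(u)=u\sin n\theta,\qquad df_n(v)=v\sin n\theta,
\]
so $\det(f_n,\partial_\theta f_n,df_n(u),df_n(v))=n\sin^2n\theta$. In other
words, $f_n^*\vol_{S^3}=n\sin^2(n\theta)\,d\theta\wedge\vol_{S^2}$. The spheres
$S^2$ and $S^3$ have volumes $4\pi$ and $2\pi^2$, so
\[
\deg f_n=\frac{4\pi}{2\pi^2}\int_0^{2\pi}n\sin^2(n\theta)\,d\theta=2n .
\]
This proves the first statement, and hence (i). For (ii), a homotopy $G$ from
$a_n^D$ to $a_m^D$ in $\diff(S^2\times S^3)$ gives the homotopy
$(t,\theta,w)\mapsto G(t,\theta)(w)$ from $a_n$ to $a_m$. Thus the classes
$[a_n^D]=[a_1^D]^n$ are all distinct.
\end{proof}

\bigskip
\noindent{\large\bf Part II. Cohomology Classes on $LM$}
\medskip

In \cite{MRT1}, the action is the fiber rotation of a circle bundle over
$S^2\times S^2$, and its iterates are to be distinguished by the cycles which
their orbits form in $LM$. In this part we prove these statements, and explain
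why the WCS form cannot be used for the purpose. Homology and cohomology have
real coefficients.

\section{{\bf An Application to Circle Bundles}}

We first define a class in $H^5(LM)$, and then evaluate it on fiber rotations.
We use the same letter for a form and for its pullback under a projection.

Let $M$ be a closed, oriented $5$-manifold, and let $LM$ be its space of smooth
(or Sobolev, or continuous) loops. An action $a$ gives a map $a^L:M\to LM$,
$a^L(m)=a(\cdot,m)$, and a class $[a^L]=a^L_*[M]\in H_5(LM)$. Define
$\ev,\ev_0:S^1\times LM\to M$ by $\ev(\theta,\gamma)=\gamma(\theta)$ and
$\ev_0(\theta,\gamma)=\gamma(0)$.

\begin{defn}
For $z\in H^3(M)$, the class $\tau(z)\in H^5(LM)={\rm Hom}(H_5(LM),\R)$ is given
by
\[
\langle\tau(z),h\rangle=\langle \ev^*z\cup\ev_0^*z,\ [S^1]\times h\rangle .
\]
\end{defn}

\begin{lem}\label{lem:tau}
If the closed form $\omega$ represents $z$, then
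\[
\langle\tau(z),[a^L]\rangle=\int_{S^1\times M}a^*\omega\wedge\omega .
\]
This number depends only on $z$ and the homotopy class of $a$.
\end{lem}

\begin{proof}
We have $\ev\circ({\rm id}\times a^L)=a$ and
$\ev_0\circ({\rm id}\times a^L)=\pr_M$. So both sides equal
$\langle a^*z\cup\pr_M^*z,[S^1\times M]\rangle$.
\end{proof}

\begin{prop}\label{prop:bundle}
Let $M\to B$ be a principal circle bundle over a closed, connected, oriented
$4$-manifold, with Euler class $e\in H^2(B)$. Assume that $e^2\neq0$ and
$b_2(B)\geq2$. Let $r_n$ be the action which rotates the fibers $n$ times. Then
the classes $[r_n^L]\in H_5(LM)$, $n\in\Z$, are distinct, the $r_n$ are pairwise
nonhomotopic, and $[r_1^D]$ has infinite order in $\pi_1(\diff(M),{\rm id})$.
\end{prop}

\begin{proof}
Since $e^2\neq 0$, the intersection form is nondegenerate on
$e^\perp\subset H^2(B)$, and $e^\perp\neq0$ since $b_2(B)\geq 2$. So there is a
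closed two-form $\beta$ on $B$ with $e\cup[\beta]=0$ and
$\int_B\beta\wedge\beta\neq0$.

Let $\eta$ be a connection one-form on $M$, with integral $2\pi$ over each
fiber. Its curvature $F=d\eta$ is a form on $B$ representing $\pm2\pi e$, so
$F\wedge\beta=d\rho$ for some three-form $\rho$ on $B$. Therefore
\[
\omega=\eta\wedge\beta-\rho
\]
is a closed three-form on $M$. Now $r_n^*\eta=\eta+n\,d\theta$, while $r_n$
fixes forms pulled back from $B$. Hence $r_n^*\omega=\omega+n\,d\theta\wedge\beta$.
We have $\omega\wedge\omega=0$, and $\beta\wedge\rho=0$ because $\dim B=4$.
Orient $M$ by $\eta\wedge\vol_B$. By Lemma~\ref{lem:tau},
\[
\langle\tau([\omega]),[r_n^L]\rangle
=n\int_{S^1\times M}d\theta\wedge\eta\wedge\beta\wedge\beta
=4\pi^2n\int_B\beta\wedge\beta .
\]
These numbers are distinct, which gives the first two claims. The last claim
follows from the second as in the proof of Theorem~\ref{thm:main}.
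\end{proof}

For coprime integers $0<q<p$, the manifold $Y^{p,q}$ is the principal circle
bundle over $S^2\times S^2$ with Chern numbers $p$ and $q$ on the two factors,
and it is diffeomorphic to $S^2\times S^3$ \cite[\S2, App.~A]{GMSW}. The action
used in \cite{MRT1} is the fiber rotation of $Y^{7,3}$.

\begin{cor}\label{cor:ypq}
The conclusions of Proposition~\ref{prop:bundle} hold for every $Y^{p,q}$.
\end{cor}

\begin{proof}
We have $b_2(S^2\times S^2)=2$ and
$\langle e^2,[S^2\times S^2]\rangle=2pq\neq0$.
\end{proof}

\begin{rem}
(i) Proposition~\ref{prop:bundle} applies when $B$ is a compact K\"ahler surface
with $b_2(B)\geq2$ and $e$ is any nonzero multiple of an integral K\"ahler class.
For these surfaces, it restores the statement about diffeomorphism groups in
\cite[Thm.~3.10]{MRT2}, which was withdrawn in \cite{MRT3}.

(ii) The hypothesis on $b_2$ cannot simply be dropped. The Hopf action on $S^5$
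is a loop in $SO(6)$, so it has order at most two in $\pi_1(\diff(S^5))$.
\end{rem}

\section{{\bf The Wodzicki-Chern-Simons Form}}

In this section $LM$ consists of smooth or high Sobolev loops. A smooth section
$K$ of $T^*M\otimes\Lambda^5T^*M$ defines a five-form on $LM$ by
\[
C_K(X_1,\dots,X_5)_\gamma=\int_0^{2\pi}
K\bigl(\dot\gamma(\theta);X_1(\theta),\dots,X_5(\theta)\bigr)\,d\theta .
\]
The form $CS_5^W(g)$ is of this type, with $K$ cubic in the curvature of $g$
\cite[Thm.~5.5(ii)]{MRT1}, \cite[\S2.3]{MRT3}. It is known that $CS^W_5(g)$ need
not be closed \cite{MRT3,EMR}. The next result shows that it never defines a
nonzero de Rham class.

\begin{prop}\label{prop:closed}
If $\dim M=5$ and $C_K$ is closed, then $K=0$.
\end{prop}

\begin{proof}
Take coordinates $x^1,\dots,x^5$ centered at an arbitrary point of $M$, and
write $K=\sum_i k_i\,dx^i\otimes(dx^1\wedge\dots\wedge dx^5)$. For
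$w=(s,t,x^2,\dots,x^5)$ near $0\in\R^6$, let $\Phi(w)$ be the loop
\[
\Phi(w)(\theta)=(s\cos\theta+t\sin\theta,\,x^2,\dots,x^5).
\]
With $\mu=dx^2\wedge\dots\wedge dx^5$, we get
\begin{align*}
\Phi^*C_K&=\Bigl(\int_0^{2\pi}k_1(\Phi(w)(\theta))\,(t\cos\theta-s\sin\theta)
(\cos\theta\,ds+\sin\theta\,dt)\,d\theta\Bigr)\wedge\mu\\
&=\pi k_1(0)\,(t\,ds-s\,dt)\wedge\mu+O(|w|^2).
\end{align*}
Thus $d\Phi^*C_K=-2\pi k_1(0)\,ds\wedge dt\wedge\mu$ at $w=0$. If $C_K$ is
closed, then $k_1(0)=0$. Permuting the coordinates gives $k_i(0)=0$ for all $i$.
\end{proof}

\end{document}
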